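\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cCc}{\mathcal{C}_c}
\newcommand{\range}{\mathbf{r}}
\newcommand{\source}{\mathbf{s}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Extendable measures and traces]{Extendable measures and traces on essential groupoid $\mathrm{C}^*$-algebras}
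\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 22A22}

\begin{document}

\begin{abstract}
We show that an invariant measure on the unit space of an \'etale groupoid need not extend to a trace on the essential $\mathrm{C}^*$-algebra, answering a question of Miller and Scarparo. A minimal effective groupoid can have an invariant probability measure while its essential $\mathrm{C}^*$-algebra is a Kirchberg algebra.

For second countable groupoids with compact unit space, we determine all the possibilities. The measures which extend form a closed face of the simplex of invariant probability measures, and every closed face of every metrisable Choquet simplex occurs, with a simple nuclear essential $\mathrm{C}^*$-algebra.

We also characterise extendability of a possibly infinite measure. It holds for amenable groupoids with any twist, but can fail for twisted groupoids with abelian isotropy. As a further application, we obtain a self-similar group whose essential gauge-invariant algebra has no tracial state.
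\end{abstract}

\maketitle

\section{Introduction}

Whether a simple groupoid $\cs$-algebra is finite or infinite is usually decided by invariant measures. If $G$ is a Hausdorff \'etale groupoid, then integrating the conditional expectation against an invariant measure gives a trace on $\cs_r(G)$. In particular, when the unit space is compact, $\cs_r(G)$ has a tracial state exactly when $G$ has an invariant probability measure.

For a non-Hausdorff groupoid, minimality and topological freeness guarantee simplicity only for a quotient of $\cs_r(G)$, the essential $\cs$-algebra $\cs_\ess(G)$ \cite{EP22,KM21}. This quotient ignores meagre sets, which may have positive measure, so the canonical trace need not pass to it. For this reason, the characterisations of stable finiteness in \cite{KMP} and \cite{ACHMT} assume that the reduced and essential algebras agree.

Let $(G,\cL)$ be a twisted \'etale groupoid. We call an invariant Radon measure on $G^0$ \emph{extendable} if it is the restriction of some trace on $\cs_\ess(G,\cL)$. Miller and Scarparo \cite[Theorem 1]{MSc26} proved that $\mu$ is extendable in three situations: when the isotropy groups are amenable and the twist is trivial, when $G$ is essentially free with respect to $\mu$, and when $G$ is a group bundle and $\mu$ is a probability measure. They left open whether every invariant Radon measure is extendable.

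We answer this in the negative, and describe the full extent of the failure. All groupoids in this paper are second countable. If $G^0$ is compact, then the set $M(G)$ of invariant probability measures is a metrisable Choquet simplex. We count the empty set as a face.

\begin{thmintro}[Corollary \ref{cor:face} and Theorem \ref{thm:main}]\label{A}
For a twisted \'etale groupoid $(G,\cL)$ with compact unit space, the extendable probability measures form a closed face of $M(G)$.

Conversely, let $R$ be a minimal AF groupoid on the Cantor set and let $F$ be any closed face of $M(R)$. Then $R$ is an open subgroupoid of an effective ample groupoid $G$, with the same unit space and the same orbits, such that:
\begin{enumerate}
\item $M(G)=M(R)$;
\item $\cs_\ess(G)$ is simple and nuclear;
\item restriction is an affine homeomorphism from the space of tracial states on $\cs_\ess(G)$ onto $F$;
\item if $F=\emptyset$, then $\cs_\ess(G)$ is a Kirchberg algebra.
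\end{enumerate}
\end{thmintro}

Every nonempty metrisable Choquet simplex is of the form $M(R)$ \cite{Bla80}, so being a closed face is the only constraint. Part (4) shows that the characterisation of stable finiteness for simple reduced algebras in \cite[Theorem B]{KMP} has no analogue for simple essential algebras, even nuclear ones. Example \ref{ex:explicit} gives an explicit, uniquely ergodic instance.

The groupoid $G$ is obtained by adding isotropy along a nowhere dense closed set $K$ of positive measure. The new germs generate two partial isometries in $\cs_\ess(G)$ which fit two copies of each member of a shrinking sequence of neighbourhoods of $K$ inside the previous member. To extract these partial isometries we average involutions. This is a form of the scattering technique of Mart\'inez and Szak\'acs \cite{MSz26}, who used non-amenability to place indicator functions of non-compact open sets in groupoid $\cs$-algebras. Our model is the theorem of Haagerup and Olesen \cite{HO17} that Thompson's group $V$ generates $\mathcal O_2$. Traceless algebras generated by quasi-regular representations appear in \cite{KS22}. The point here is to produce this behaviour inside a minimal groupoid while keeping all of its invariant measures.

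Our second result says which measures are extendable. Let $\Sigma_x$ be the set of states on $\cs_\ess(G,\cL)$ which restrict to evaluation at $x\in G^0$. The groupoid acts on these sets by conjugation.

\begin{thmintro}[Theorems \ref{thm:field} and \ref{thm:hyp}, Corollary \ref{cor:positive}]\label{B}
An invariant Radon measure $\mu$ on the unit space of a twisted \'etale groupoid $(G,\cL)$ is extendable if and only if there is an invariant measurable field of states $\varphi_x\in\Sigma_x$.

If the orbit equivalence relation is $\mu$-amenable on the set of dangerous units, this holds if and only if $G_x^x$ has a fixed point in $\Sigma_x$ for almost every $x$. In particular, $\mu$ is extendable whenever $(G,\mu)$ is amenable or $G$ is a group bundle.
\end{thmintro}

The first assertion is an essential version of Neshveyev's description of traces by fields of states \cite{Nes13,NS22}, and we prove it directly. The isotropy fibres of ideals, and of the singular ideal in particular, are studied in \cite{CN24,Hum25}. For second countable groupoids, Theorem \ref{B} contains the last two existence criteria of \cite{MSc26}, removes the finiteness assumption for group bundles, and allows amenable groupoids to be twisted.

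Neither hypothesis in the remaining criterion of \cite{MSc26} can be dropped, even for minimal groupoids.

\begin{thmintro}[Theorem \ref{thm:sharp}]\label{C}
There are minimal ample groupoids $G$ on the Cantor set, with an invariant probability measure, of each of the following kinds.
\begin{enumerate}
\item Every isotropy group is a direct sum of copies of a prescribed countable non-amenable group, and $\cs_\ess(G)$ has no tracial state.
\item Every isotropy group is an elementary abelian $2$-group, and for some twist $\cL$ the algebra $\cs_\ess(G,\cL)$ is simple and has no tracial state.
\end{enumerate}
\end{thmintro}

The proof rests on the Banach--Tarski paradox with Baire measurable pieces \cite{DF94,MU16}. In Section \ref{sec:ssg}, we use it once more to show that the existence of traces for finite-state self-similar groups \cite[Corollary 6.3]{MSc26} does not extend to all self-similar groups.

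\section{Preliminaries}

We follow the conventions of \cite{MSc26}. Unit spaces are locally compact and Hausdorff, bisections are open, and a twist is a Fell line bundle $\cL$. The convolution algebra $\cCc(G,\cL)$ is spanned by the spaces $C_c(U,\cL)$, where $U$ runs over the bisections on which $\cL$ is trivialisable. A \emph{trace} on a $\cs$-algebra $A$ is a positive tracial linear functional on the Pedersen ideal $\Ped(A)$.

\subsection*{Essential $\cs$-algebras}
Restriction of sections to $G^0$ extends to a positive contraction $E$ from $\cs(G,\cL)$ to the bounded Borel functions on $G^0$. We have $E(a)(x)=\langle\lambda_x(a)\delta_x,\delta_x\rangle$, where $\lambda_x$ is the regular representation on $\ell^2(G_x,\cL)$. The algebra $\cs_\ess(G,\cL)$ is the quotient of $\cs(G,\cL)$ by the ideal $J$ of elements $a$ for which $E(a^*a)$ vanishes off a meagre set. It contains $C_0(G^0)$, which contains an approximate unit for it, and the image of $\cCc(G,\cL)$ lies in its Pedersen ideal \cite[Proposition 3.3]{MSc26}. We use the same symbol for an element of $\cCc(G,\cL)$ and its image.

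The set of \emph{dangerous} units is $D^0:=\source(\overline{G^0}\setminus G^0)$. It is an invariant meagre Borel set, its points have nontrivial isotropy, and each $E(a)$ is continuous at every point outside it (see \cite[Section 5]{MSc26}). The next fact is well known.

\begin{lemma}\label{lem:rep}
If $X_0\subset G^0\setminus D^0$ is dense in $G^0$, then $\bigoplus_{x\in X_0}\lambda_x$ has kernel $J$.
\end{lemma}
\begin{proof}
If $a$ is in the kernel, then $E(a^*a)$ vanishes on $X_0$, hence on $G^0\setminus D^0$ by continuity, so $a\in J$. If $a\in J$ and $b\in\cCc(G,\cL)$, then $E(b^*a^*ab)$ vanishes on a dense set, hence on $X_0$. Thus $\lambda_x(a)\lambda_x(b)\delta_x=0$ for $x\in X_0$, and $\delta_x$ is cyclic.
\end{proof}

In particular, for $x\notin D^0$ the map $a\mapsto E(a)(x)$ defines a state on $\cs_\ess(G,\cL)$, which we call the \emph{canonical state} at $x$.

\subsection*{Bratteli diagrams}
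A Bratteli diagram has finite vertex sets $V_0,V_1,\dots$, with $V_0$ consisting of the root, and finitely many edges from $V_{k-1}$ to $V_k$. Every vertex emits an edge, and every vertex but the root receives one. Let $X$ be the space of infinite paths from the root. For a finite path $\alpha$ from the root, let $Z(\alpha)$ be its cylinder. For $W\subset V_k$, let $[W]$ be the set of paths through $W$.

If $\alpha$ and $\beta$ end at the same vertex, replacing the prefix $\beta$ by $\alpha$ gives a homeomorphism $\theta_{\alpha\beta}\colon Z(\beta)\to Z(\alpha)$. The germs of these maps form the \emph{AF groupoid} $R$, whose orbits are the tail equivalence classes. It is unchanged by telescoping the diagram. The AF algebra $\cs(R)$ is the closed span of the corresponding matrix units $e_{\alpha\beta}$.

For $w\in V_n$, let $h(w)$ be the number of paths from the root to $w$ and let $\mu_w$ be the uniform probability measure on them. We apply $\mu_w$ to sets and functions which depend only on the first $n$ edges. If $\psi$ is such a function, and $\nu$ is either in $M(R)$ or of the form $\mu_{w'}$ with $w'$ at a later level, then
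\begin{equation}\label{eq:convex}
\nu(\psi)=\sum_{w\in V_n}\nu([w])\,\mu_w(\psi).
\end{equation}

\begin{lemma}\label{lem:deep}
Let $\psi\colon X\to\mathbb R$ be locally constant, with $\mu(\psi)>0$ for all $\mu\in M(R)$. Then, for all large $n$, we have $\mu_w(\psi)>0$ for every $w\in V_n$.
\end{lemma}
\begin{proof}
Otherwise $\mu_{w_j}(\psi)\le0$ for vertices $w_j$ whose levels tend to infinity. A subsequence of $(\mu_{w_j})$ converges on every cylinder to a probability measure $\mu$. This measure is invariant and $\mu(\psi)\le 0$.
\end{proof}

\section{Extendable measures}\label{sec:ext}

In this section, $(G,\cL)$ is a twisted \'etale groupoid, $A:=\cs_\ess(G,\cL)$, and $\mu$ is an invariant Radon measure on $G^0$.

For $x\in G^0$, the set $\Sigma_x$ of states on $A$ extending evaluation at $x$ is nonempty, compact and convex. Every $\varphi\in\Sigma_x$ has $C_0(G^0)$ in its multiplicative domain, so
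\begin{equation}\label{eq:mult}
\varphi(fa)=f(x)\varphi(a)=\varphi(af)\qquad(f\in C_0(G^0),\ a\in A).
\end{equation}
Given $g\in G$, pick a bisection $U\ni g$ and $n\in C_c(U,\cL)$ with $\|n(g)\|=1$. For $\varphi\in\Sigma_{\source(g)}$, define $g\varphi\in\Sigma_{\range(g)}$ by $(g\varphi)(a):=\varphi(n^*an)$. Near $g$, two choices of $n$ differ by a continuous function of modulus one at $g$, so \eqref{eq:mult} shows that the choice is irrelevant. This defines an action of $G$ by affine homeomorphisms.

\begin{definition}
A \emph{field} is a family of states $\varphi_x\in\Sigma_x$, indexed by a conull Borel subset of $G^0$, such that $x\mapsto\varphi_x(a)$ is Borel for each $a\in A$. It is \emph{invariant} if $g\varphi_{\source(g)}=\varphi_{\range(g)}$ for all $g$ over some invariant conull Borel set.
\end{definition}

Since $A$ is separable, every positive linear contraction $\Phi\colon A\to L^\infty(\mu)$ with $\Phi(f)=f$ for $f\in C_0(G^0)$ is given by a field, via $\Phi(a)(x)=\varphi_x(a)$. To see this, choose Borel representatives on a countable dense $\mathbb Q[i]$-$*$-subalgebra and discard a null set.

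For a field $\varphi$, we put $\tau_\varphi(a):=\int\varphi_x(a)\dd\mu(x)$. By \eqref{eq:mult}, this makes sense on $C_c(G^0)A+AC_c(G^0)$, and $\tau_\varphi(fa)=\tau_\varphi(af)$ is norm continuous in $a$ for each $f\in C_c(G^0)$.

\begin{lemma}\label{lem:inv}
A field $\varphi$ is invariant if and only if $\tau_\varphi(n^*an)=\tau_\varphi(ann^*)$ for every $a\in A$, every trivialisable bisection $U$ and every $n\in C_c(U,\cL)$.
\end{lemma}
\begin{proof}
Let $g_x$ be the element of $U$ with source $x$. By \eqref{eq:mult} and invariance of $\mu$,
\begin{equation}\label{eq:defect}
\tau_\varphi(n^*an)-\tau_\varphi(ann^*)=\int_{\source(U)}\|n(g_x)\|^2\big((g_x\varphi_x)(a)-\varphi_{\range(g_x)}(a)\big)\dd\mu(x).
\end{equation}
This vanishes for invariant fields. If it vanishes for all $n$ and $a$, then separability of $A$ gives $g_x\varphi_x=\varphi_{\range(g_x)}$ for almost every $x\in\source(U)$. Cover $G$ by countably many such $U$ and remove the saturation of the exceptional sets, which is null.
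\end{proof}

\begin{theorem}\label{thm:field}
The measure $\mu$ is extendable if and only if there is an invariant field.
\end{theorem}
\begin{proof}
Let $\tau$ be a trace extending $\mu$. For $a\in A_+$ and $f\in C_c(G^0)_+$, we have $0\le\tau(fa)=\tau(f^{1/2}af^{1/2})\le\|a\|\int f\dd\mu$. By the Radon--Nikodym theorem, there is a positive linear map $\Phi\colon A\to L^\infty(\mu)$ with $\tau(fa)=\int f\Phi(a)\dd\mu$. It is contractive and restricts to the identity on $C_0(G^0)$, so it is given by a field $\varphi$. Then $\tau_\varphi=\tau$ on $C_c(G^0)A+AC_c(G^0)$, and $\varphi$ is invariant by Lemma \ref{lem:inv}.

Conversely, let $\varphi$ be an invariant field. Polarising Lemma \ref{lem:inv} gives $\tau_\varphi(n^*am)=\tau_\varphi(amn^*)$ for $m,n\in C_c(U,\cL)$. Choose $m$ of norm one on the support of $n$, so that $m^*mn^*=n^*$, and take $a=bm^*$. We get $\tau_\varphi(n^*b)=\tau_\varphi(bn^*)$ for all $b\in A$. Hence $\tau_\varphi$ is tracial on $\cCc(G,\cL)$.

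Let $f\in C_c(G^0)_+$ and $c\in\cCc(G,\cL)$. Applying this to $fcf$ and its adjoint yields
\[\int f(x)^2\varphi_x(c^*f^2c)\dd\mu(x)=\int f(x)^2\varphi_x(cf^2c^*)\dd\mu(x).\]
By continuity, this holds for all $c\in A$. Let $f$ run through an increasing sequential approximate unit. By monotone convergence, the weight $a\mapsto\int\varphi_x(a)\dd\mu(x)$ on $A_+$ takes the same value at $c^*c$ and $cc^*$. Its domain of definition is therefore an ideal. This ideal contains $C_c(G^0)$, so it is dense and contains $\Ped(A)$. We obtain a trace extending $\mu$.
\end{proof}

\begin{corollary}\label{cor:face}
An invariant Radon measure which is absolutely continuous with respect to an extendable one is extendable. If $G^0$ is compact, then the extendable probability measures form a closed face of $M(G)$.
\end{corollary}
\begin{proof}
If $\nu\ll\mu$, an invariant field for $\mu$ is one for $\nu$. If $G^0$ is compact, the extendable probability measures are the image of the compact convex set of tracial states under a continuous affine map. They form a face because $\mu=t\nu+(1-t)\nu'$ with $t>0$ implies $\nu\ll\mu$.
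\end{proof}

By \cite{CFW81}, a countable Borel equivalence relation is $\mu$-amenable if and only if, off a null set, it is an increasing union of Borel equivalence relations with finite classes.

\begin{theorem}\label{thm:hyp}
Suppose that the orbit equivalence relation of $G$, restricted to $D^0$, is $\mu$-amenable. Then $\mu$ is extendable if and only if $G_x^x$ has a fixed point in $\Sigma_x$ for almost every $x$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:field}. For sufficiency, note that the canonical states form an invariant family over $G^0\setminus D^0$. We may thus assume that $\mu$ is concentrated on $D^0$.

The pairs $(x,\psi)$ with $\psi\in\Sigma_x$ fixed by $G_x^x$ form a Borel subset of the product of $G^0$ with the dual unit ball of $A$. Indeed, the condition can be tested on countably many bisections, sections and elements of $A$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95} provides a field $\psi$ consisting of fixed points. After passing to an invariant conull set, we may assume that $\psi$ is defined everywhere and that the orbit relation is an increasing union of finite Borel equivalence relations $\mathcal R_j$.

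For $x$ and $y$ in the same orbit, the state $\psi_{x,y}:=g\psi_y\in\Sigma_x$ does not depend on the arrow $g$ from $y$ to $x$. Let $\varphi^j_x$ be the average of $\psi_{x,y}$ over all $y$ in the $\mathcal R_j$-class of $x$. Then $g\varphi^j_{\source(g)}=\varphi^j_{\range(g)}$ whenever $(\range(g),\source(g))\in\mathcal R_j$. By dominated convergence, the expression \eqref{eq:defect} for $\varphi^j$ tends to $0$. The maps $A\to L^\infty(\mu)$ given by the $\varphi^j$ have a point-weak$^*$ cluster point. It is given by a field, which is invariant by Lemma \ref{lem:inv}.
\end{proof}

\begin{corollary}\label{cor:positive}
The measure $\mu$ is extendable in each of the following cases:
\begin{enumerate}
\item $\mu(D^0)=0$;
\item almost every isotropy group is amenable, and the orbit equivalence relation is $\mu$-amenable on $D^0$;
\item $G$ is a group bundle.
\end{enumerate}
\end{corollary}
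\begin{proof}
In case (1), use the canonical states. In case (2), an amenable group has a fixed point in the compact convex set $\Sigma_x$. In case (3), the orbit relation is trivial and the canonical states are tracial. A cluster point of the canonical states at non-dangerous units tending to $x$ is a tracial state in $\Sigma_x$, and is therefore fixed by $G_x^x$.
\end{proof}

\begin{remark}
Case (1) includes essentially free measures. Case (2) includes amenable measured groupoids, since these have amenable orbit relations and almost all of their isotropy groups are amenable \cite[Section 5.3]{ADR00}.
\end{remark}

\section{Groupoids of marked Bratteli diagrams}\label{sec:marked}

\begin{definition}\label{def:mark}
A \emph{marking} of a Bratteli diagram consists of nonempty sets $W_k\subset V_k$, for $k\ge0$, and a division of the edges into \emph{good} and \emph{bad} ones, subject to the following conditions for all $k\ge1$.
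\begin{enumerate}
\item[(M1)] Any $v\in V_{k-1}$ is joined to any $w\in V_k$ by a bad edge. They are joined by a good edge if and only if $v\in W_{k-1}$ and $w\in W_k$.
\item[(M2)] For $v\in V_{k-1}$ and $w\in V_{k+1}$, let $\mathcal B(v,w)$ be the set of paths from $v$ to $w$ whose first edge is bad, and let $\mathcal G(v,w)$ be the set of those whose first edge is good and whose second edge is bad. Then $2|\mathcal G(v,w)|\le|\mathcal B(v,w)|$.
\end{enumerate}
\end{definition}

Fix a marked diagram. By (M1), $X$ is a Cantor set and $R$ is minimal. Call a path \emph{good} if all its edges are good; every vertex in $W_k$ is the end of a good path from the root. Let $C_k$ be the clopen set of paths whose first $k$ edges are good, and put
\[K:=\bigcap_{k\ge0}C_k,\qquad L_k:=C_{k-1}\setminus C_k\quad(k\ge1).\]
Thus $X\setminus K$ is the disjoint union of the clopen sets $L_k$. The set $X_0$ of paths with infinitely many bad edges is dense, and its complement is the $R$-saturation of $K$.

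By (M2), we may choose injections $\iota_0,\iota_1\colon\mathcal G(v,w)\to\mathcal B(v,w)$ with disjoint images, for all $v$ and $w$. For $i\in\{0,1\}$, define
\[\sigma_i\colon C_1\setminus K\to X\setminus K\]
by applying $\iota_i$ to the $k$-th and $(k+1)$-st edges of a path in $L_{k+1}$. Then $\sigma_0$ and $\sigma_1$ are injective, have disjoint images, and map $L_{k+1}$ into $L_k$. For a word $u=i_1\cdots i_n\in\{0,1\}^n$, the composite $\sigma_u:=\sigma_{i_1}\cdots\sigma_{i_n}$ is defined on $C_n\setminus K$. It maps $L_{k+n}$ into $L_k$ by finitely many prefix replacements, without changing the first $k-1$ edges. Distinct words of length $n$ give maps with disjoint images.

The maps $\sigma_u$ will not belong to our pseudogroup. We use them to build homeomorphisms of $X$ instead. For $\varepsilon\in\{0,1\}$, let $P_\varepsilon$ be the union of the $L_k$ with $k\equiv\varepsilon\pmod2$. If $u$ has odd length $n$, then $\sigma_u$ maps $P_\varepsilon\cap C_n$ into $P_{1-\varepsilon}$. Let $t_{u,\varepsilon}$ be the involution of $X$ which equals $\sigma_u$ on $P_\varepsilon\cap C_n$, equals $\sigma_u^{-1}$ on the image of this set, and is the identity elsewhere.

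On each $L_k$, the map $t_{u,\varepsilon}$ is given by finitely many prefix replacements. It fixes $K$ pointwise and preserves the first $m-n$ edges of any path in $C_m$, for $m\geq n$. Hence $t_{u,\varepsilon}$ is a homeomorphism.

\begin{definition}
The \emph{groupoid of the marked diagram} is the groupoid of germs $G$ of the pseudogroup generated by the maps $\theta_{\alpha\beta}$ and $t_{u,\varepsilon}$.
\end{definition}

\begin{lemma}\label{lem:basic}
The groupoid $G$ is second countable, ample and effective, and contains $R$ as an open subgroupoid. It has the same orbits and the same invariant measures as $R$. Its isotropy is trivial at every point of $X_0$.
\end{lemma}
\begin{proof}
The first assertion holds because $G$ is the groupoid of germs of a countable pseudogroup with clopen domains, and $R$ is the groupoid of germs of a subpseudogroup. Each $t_{u,\varepsilon}$ is the identity on $K$ and is locally a prefix replacement off $K$. So it preserves tail equivalence classes and $R$-invariant measures. Since $X_0$ is invariant and misses $K$, every germ at a point of $X_0$ belongs to $R$.
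\end{proof}

Put $A:=\cs_\ess(G)$. By Lemmas \ref{lem:rep} and \ref{lem:basic}, $A$ acts faithfully on $\ell^2(X_0)$. It is the closed span of the partial isometries $\delta_x\mapsto\delta_{\theta(x)}$, for $\theta$ in the pseudogroup, and it contains $\cs(R)$. We write $1_B$ for the multiplication operator of a set $B\subset X$. Note that $1_K=0$ in this representation.

Let $T_{u,\varepsilon}$ and $S_u$ be the operators on $\ell^2(X_0)$ induced by $t_{u,\varepsilon}$ and $\sigma_u$, and let $d:=1_{P_0}-1_{P_1}$. Then $d$ is a self-adjoint unitary, and for $i,j\in\{0,1\}$ and $k\ge0$ we have
\begin{equation}\label{eq:rel}
S_i^*S_j=\delta_{ij}1_{C_1},\qquad 1_{C_k}S_i=S_i1_{C_{k+1}},\qquad dS_i=-S_id.
\end{equation}

\begin{lemma}\label{lem:gen}
The $\cs$-algebra $A$ is generated by $\cs(R)$, $S_0$, $S_1$ and $d$.
\end{lemma}
\begin{proof}
Fix $\varepsilon$ and an odd number $n$. Let $p:=1_{P_\varepsilon\cap C_n}$, and let $v_u:=S_up$ for $u\in\{0,1\}^n$. Then
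\[1-T_{u,\varepsilon}=p+v_uv_u^*-v_u-v_u^*,\]
so $A$ is contained in the algebra generated by the listed elements.

The partial isometries $v_u$ have initial projection $p$ and pairwise orthogonal ranges. Hence $\|\sum_uv_u\|\le2^{n/2}$ and $\|\sum_uv_uv_u^*\|\le1$, which gives
\[\Big\|p-2^{-n}\sum_u(1-T_{u,\varepsilon})\Big\|\le2^{-n}+2^{1-n/2}.\]
The set $P_\varepsilon\setminus C_n$ is clopen, so $1_{P_\varepsilon}-p\in C(X)$. Letting $n\to\infty$, we see that $1_{P_\varepsilon}\in A$. Therefore $d\in A$ and $S_i=\sum_\varepsilon T_{i,\varepsilon}1_{P_\varepsilon}1_{C_1}\in A$.
\end{proof}

\begin{proposition}\label{prop:traces}
Restriction is an affine homeomorphism from the space of tracial states on $A$ onto $\{\mu\in M(R)\mid\mu(K)=0\}$.
\end{proposition}
\begin{proof}
Let $\tau$ be a tracial state with restriction $\mu$. By \eqref{eq:rel}, the partial isometries $S_01_{C_{k+1}}$ and $S_11_{C_{k+1}}$ have initial projection $1_{C_{k+1}}$, and their range projections are orthogonal and lie below $1_{C_k}$. Thus $2\mu(C_{k+1})\le\mu(C_k)$ for all $k$, and $\mu(K)=0$.

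Conversely, if $\mu(K)=0$, then $\mu(X_0)=1$, so almost every isotropy group is trivial. By \cite[Proposition 5.10]{MSc26}, such an essentially free measure has exactly one extension to a trace on $A$. Restriction is therefore a continuous affine bijection from a compact space onto the stated set.
\end{proof}

\begin{proposition}\label{prop:simple}
The algebra $A$ is simple. If $\inf_{\mu\in M(R)}\mu(K)>0$, then it is purely infinite.
\end{proposition}
\begin{proof}
Let $a\in A_+$ be nonzero and pick $x\in X_0$ with $c:=\langle a\delta_x,\delta_x\rangle>0$. Choose a linear combination $b$ of partial isometries from the pseudogroup with $\|a-b\|<c/3$. Since $G_x^x$ is trivial, a small enough cylinder $Z\ni x$ satisfies $1_Zb1_Z=\langle b\delta_x,\delta_x\rangle1_Z$. Then $\|1_Za1_Z-c1_Z\|<2c/3$, so $1_Z=y^*ay$ for some $y\in A$. As $\cs(R)$ is simple, $a$ is full. Hence $A$ is simple.

Now assume that $\inf_\mu\mu(K)>0$. By (M1), some subcylinder of $Z$ is the image under a prefix replacement of $Z(\alpha)$, where $\alpha$ is a good path, say of length $k$. Again by (M1), finitely many images of $K\cap Z(\alpha)$ under prefix replacements cover $K$: replace the first $k+1$ edges by $\alpha$ followed by a good edge. Hence $\inf_\mu\mu(K\cap Z(\alpha))>0$.

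Put $Z_n:=Z(\alpha)\cap C_{k+n}$, and fix $n$ so large that $2^n\mu(Z_n)>1$ for all $\mu\in M(R)$. By Lemma \ref{lem:deep}, $2^n\mu_w(Z_n)>1$ for all $w$ at some level. Comparing ranks in the finite-dimensional algebra of that level, we find that $1$ is Murray--von Neumann subequivalent to a direct sum of $2^n$ copies of $1_{Z_n}$.

On the other hand, the $2^n$ partial isometries $S_u1_{Z_n}$, for $u\in\{0,1\}^n$, have initial projection $1_{Z_n}$ and orthogonal ranges below $1_{Z(\alpha)}$. So $1$ is subequivalent to $1_{Z(\alpha)}$, and hence to $1_Z$. Thus $1=z^*az$ for some $z\in A$. Since $A\neq\C$, it is purely infinite.
\end{proof}

For the next proof, recall that a $\cs$-algebra is nuclear if and only if its bidual is injective. In that case every representation of it generates an injective von Neumann algebra. Also, if $q$ is a projection with central support $z$ in a von Neumann algebra $M$, then $zM$ is injective whenever $qMq$ is (see \cite[Chapter IV]{Bla06}).

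\begin{proposition}\label{prop:nuclear}
The algebra $A$ is nuclear.
\end{proposition}
\begin{proof}
Let $N$ be the weak$^*$ closure of $\cs(R)$ in $A^{**}$, and let $q\in N$ be the infimum of the projections $1_{C_k}$. Let $b\in\{S_0,S_1,d\}$. By \eqref{eq:rel}, $b$ commutes with $q$. Moreover, $b(1-1_{C_k})\in\cs(R)$ for each $k$, so $b(1-q)\in N$. By Lemma \ref{lem:gen}, $A^{**}$ is generated by $N$ and
\[A_1:=\cs(S_0q,S_1q,dq)\subset qA^{**}q.\]
Compressing words in these generators, we see that $qA^{**}q$ is generated by $qNq$ and $A_1$.

Let $\mathcal T_2$ be the universal $\cs$-algebra generated by two isometries with orthogonal ranges, and let $\Z_2$ act on it by negating both of them. By \eqref{eq:rel}, $A_1$ is a quotient of $\mathcal T_2\rtimes\Z_2$. It is therefore nuclear.

Let $\alpha$ and $\beta$ be paths of length $k$ ending at the same vertex. If both are good, then $e_{\alpha\beta}$ commutes with $q$; otherwise $qe_{\alpha\beta}q=0$. So $qNq$ is the weak$^*$ closure of the AF algebra
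\[A_2:=\overline{\operatorname{span}}\{e_{\alpha\beta}q\mid\alpha,\beta\text{ good}\}.\]
Suppose that $\alpha$ and $\beta$ are good. On $C_{k+1}\setminus K$, the map $\sigma_i$ reads and changes only edges beyond the $k$-th, while $\theta_{\alpha\beta}$ changes only the first $k$ edges and preserves each $L_j$ with $j>k$. Hence $be_{\alpha\beta}1_{C_{k+1}}=e_{\alpha\beta}b1_{C_{k+1}}$ for $b\in\{S_0,S_1,d\}$. Multiplying by $q$, and using that $A_2$ is self-adjoint, we find that $A_1$ and $A_2$ commute.

It follows that $qA^{**}q$ is generated by a quotient of the nuclear algebra $A_1\otimes_{\max}A_2$, so it is injective. Let $z$ be the central support of $q$ in $A^{**}$. Then $zA^{**}$ is injective. Finally, $(1-z)A_1=0$, so $(1-z)A^{**}=(1-z)N$ is generated by an AF algebra and is injective too.
\end{proof}

\begin{example}\label{ex:explicit}
Take one vertex at each level and $2^k+2$ edges from level $k-1$ to level $k$, exactly one of which is bad. Then $|\mathcal G(v,w)|=2^k+1$ and $|\mathcal B(v,w)|=2^{k+1}+2$, so this is a marking. The only invariant probability measure is the product $\mu$ of the uniform measures, and
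\[\mu(K)=\prod_{k\ge1}\frac{2^k+1}{2^k+2}=\frac12.\]
Thus $G$ is minimal, effective and uniquely ergodic, and $\cs_\ess(G)$ is a Kirchberg algebra.
\end{example}

\section{Realising closed faces}

We now show that every minimal AF groupoid has enough markings. Throughout this section, $R$ is a minimal AF groupoid whose unit space $X$ is a Cantor set. The first lemma is classical.

\begin{lemma}\label{lem:exposed}
Let $F$ be a proper closed face of a metrisable Choquet simplex $\Delta$. There is a continuous affine function $f\colon\Delta\to[0,1]$ with maximum $1$ and $f^{-1}(0)=F$.
\end{lemma}
\begin{proof}
If $F=\emptyset$, take $f=1$. Otherwise, for $\nu\notin F$ the Hahn--Banach theorem gives a continuous affine $g\le1$ with $g|_F\le0<g(\nu)$. The function $\max(g,0)$ is continuous and convex, and lies below $1_{\Delta\setminus F}$, which is lower semicontinuous and concave. By Edwards' separation theorem \cite[Theorem II.3.10]{Alf71}, there is a continuous affine $f_\nu$ between them. Countably many of the sets $\{f_\nu>0\}$ cover $\Delta\setminus F$, and we take a suitably weighted sum of the corresponding functions.
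\end{proof}

\begin{proposition}\label{prop:marking}
Let $F$ be a proper closed face of $M(R)$. Some telescoping of the diagram of $R$ has a marking with $F=\{\mu\in M(R)\mid\mu(K)=0\}$. If $F=\emptyset$, we can arrange that $\inf_\mu\mu(K)>0$.
\end{proposition}
\begin{proof}
Take $f$ as in Lemma \ref{lem:exposed}, with $f=1$ if $F=\emptyset$. The functions $\mu\mapsto\mu(\psi)$, for $\psi\colon X\to\mathbb R$ locally constant, form a linear space which contains the constants and separates the points of $M(R)$. They are therefore uniformly dense in the continuous affine functions.

We choose levels $0=n_0<n_1<\cdots$, locally constant functions $\psi_k$ and positive numbers $\eta_k,\delta_k$ recursively, starting with $\eta_1=\delta_1=1/4$. Suppose that $k\ge1$ and that $n_{k-1}$, $\eta_k$ and $\delta_k$ are known. Since $R$ is minimal and $M(R)$ is compact,
\[c_{k-1}:=\tfrac12\min\{\mu([v])\mid v\in V_{n_{k-1}},\ \mu\in M(R)\}\]
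is positive. Put
\[\eta_{k+1}:=c_{k-1}\eta_k/4,\qquad\delta_{k+1}:=\delta_k\eta_{k+1}/2,\]
and choose $\psi_k$ with
\begin{equation}\label{eq:psi}
f(\mu)<\mu(\psi_k)<f(\mu)+\delta_{k+1}\qquad\text{for all }\mu\in M(R).
\end{equation}
Next choose $n_k>n_{k-1}$ so that $\psi_k$ depends only on the first $n_k$ edges and, for all $v\in V_{n_{k-1}}$ and $w\in V_{n_k}$:
\begin{enumerate}
\item[(a)] $0<\mu_w(\psi_k)<2$;
\item[(b)] $\mu_w(\psi_{k-1})<\mu_w(\psi_k)+\delta_k$, if $k\ge2$;
\item[(c)] $\mu_w([v])>c_{k-1}$;
\item[(d)] there are at least $1/\eta_k$ paths from $v$ to $w$.
\end{enumerate}
Conditions (a)--(c) hold at all large levels by Lemma \ref{lem:deep}. For (d), the number of paths is $\mu_w([v])h(w)/h(v)$. Moreover, $h(w)\to\infty$ uniformly with the level, as one sees by applying Lemma \ref{lem:deep} to arbitrarily many disjoint cylinders. Note that $\eta_{k+1}\le\eta_k/8$ and $\delta_k\to0$.

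Telescope to the levels $n_k$, and write $V_k$ for $V_{n_k}$ from now on. Put $W_0:=V_0$ and
\[W_k:=\{w\in V_k\mid\mu_w(\psi_k)>\delta_k\}\qquad(k\ge1).\]
These sets are nonempty by \eqref{eq:convex} and \eqref{eq:psi}, because $f$ attains the value $1$. If $v\in W_{k-1}$ and $w\in W_k$ are joined by $m$ edges, declare $\lceil\eta_km\rceil$ of them bad and the rest good. By (d), the proportion of bad edges lies between $\eta_k$ and $2\eta_k\le1/2$. Declare all other edges bad. Then (M1) holds.

For $k\ge1$, let $Y_k$ be the set of paths which pass through $W_k$ and whose $(k+1)$-st edge is bad. We claim that
\begin{equation}\label{eq:exit}
\mu_w(Y_k)\le2\eta_{k+1}\qquad\text{for all }w\in V_{k+1}.
\end{equation}
For $w\in W_{k+1}$, this follows from the choice of the bad edges. For $w\notin W_{k+1}$, we use \eqref{eq:convex}, (a) and (b) to get
\[\delta_k\,\mu_w([W_k])\le\mu_w(\psi_k)<\mu_w(\psi_{k+1})+\delta_{k+1}\le2\delta_{k+1}=\delta_k\eta_{k+1}.\]
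This proves the claim.

Let $v\in V_{k-1}$ and $w\in V_{k+1}$. At least a proportion $\eta_k$ of the edges from $v$ to any vertex of $V_k$ are bad, and $\mu_w([v])>c_{k-1}$ by (c) and \eqref{eq:convex}. Therefore
\[\frac{h(v)}{h(w)}|\mathcal B(v,w)|\ge\eta_k\mu_w([v])\ge4\eta_{k+1}\ge2\mu_w(Y_k)\ge2\frac{h(v)}{h(w)}|\mathcal G(v,w)|.\]
So (M2) holds.

It remains to estimate $\mu(K)$. If $\mu\in F$, then $K\subset[W_k]$ and \eqref{eq:psi} give $\delta_k\mu(K)\le\mu(\psi_k)<\delta_{k+1}$. Hence $\mu(K)\le\eta_{k+1}$ for all $k$, and $\mu(K)=0$.

For arbitrary $\mu\in M(R)$, (a) gives $f(\mu)<\mu(\psi_k)\le2\mu([W_k])+\delta_k$. Let $K_k$ be the set of paths whose edges after the $k$-th are all good. Then $[W_k]\setminus K_k\subset\bigcup_{j\ge k}Y_j$, so \eqref{eq:convex} and \eqref{eq:exit} imply
\[\mu(K_k)\ge\frac{f(\mu)-\delta_k}2-2\sum_{j>k}\eta_j.\]
Each vertex of $W_k$ is the end of a good path, so $\mu(K_k)\le\mu(K)\max_{v\in V_k}h(v)$. Taking $k$ large shows that $\mu(K)>0$ whenever $f(\mu)>0$. If $f=1$, then one value of $k$ works for all $\mu$, and $\inf_\mu\mu(K)>0$.
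\end{proof}

\begin{theorem}\label{thm:main}
For every closed face $F$ of $M(R)$, there is an effective ample groupoid $G$ over $X$, containing $R$ as an open subgroupoid and having the same orbits, which satisfies (1)--(4) of Theorem \ref{A}.
\end{theorem}
\begin{proof}
If $F=M(R)$, take $G=R$. Otherwise, let $G$ be the groupoid of the marked diagram from Proposition \ref{prop:marking}, and apply Lemma \ref{lem:basic} and Propositions \ref{prop:traces}, \ref{prop:simple} and \ref{prop:nuclear}.
\end{proof}

\begin{remark}
These groupoids have hyperfinite orbit relations. By Theorem \ref{thm:hyp}, the obstruction to extending a measure outside $F$ therefore lies in the individual isotropy groups. In the next section we meet an obstruction which no single isotropy group detects.
\end{remark}

\section{Isotropy groups and twists}\label{sec:twist}

Let $\Lambda$ be the free group of rank two. Being residually a finite $2$-group, it has a decreasing sequence of normal subgroups with trivial intersection, starting at $\Lambda$, each of index two in the previous one. The action on the tree of cosets is an action by automorphisms of the binary tree $\{0,1\}^*$. The induced action on $Y:=\{0,1\}^\N$ is free and minimal, and preserves the Bernoulli measure.

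A free action of $\Lambda$ is paradoxical. By \cite[Theorem 1.1]{MU16}, which generalises \cite{DF94}, a paradoxical action by Borel automorphisms of a Polish space has a paradoxical decomposition whose pieces have the Baire property. Thus there are such sets $B_1,\dots,B_m\subset Y$, elements $g_1,\dots,g_m\in\Lambda$ and $l<m$ with
\begin{equation}\label{eq:paradox}
Y=\bigsqcup_{j\le m}B_j=\bigsqcup_{j\le l}g_jB_j=\bigsqcup_{j>l}g_jB_j.
\end{equation}
Choose open sets $U_j$ such that $U_j\mathbin{\triangle}B_j$ is meagre.

Given a twisted \'etale groupoid $(G,\cL)$ with $G^0=Y$, fix an invariant comeagre set $Y_0$ which misses $D^0$, each $\partial U_j$ and each $U_j\mathbin{\triangle}B_j$. By Lemma \ref{lem:rep}, $\cs_\ess(G,\cL)$ acts faithfully on $\bigoplus_{y\in Y_0}\ell^2(G_y,\cL)$. For $B\subset Y$, let $p_B$ be the projection onto the sections supported in $\range^{-1}(B)$.

\begin{lemma}\label{lem:paradox}
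Suppose that, for each $j$, the homeomorphism $g_j$ is induced by a trivialisable bisection of $G$, and that $p_{U_j}\in\cs_\ess(G,\cL)$. Then $\cs_\ess(G,\cL)$ has no tracial state.
\end{lemma}
\begin{proof}
A continuous norm-one section over the bisection gives a unitary $w_j$ with $w_jp_Bw_j^*=p_{g_jB}$ for all $B$. Since $p_{U_j}=p_{B_j}$, it follows from \eqref{eq:paradox} that $\sum_jp_{U_j}=1$ and $\sum_jw_jp_{U_j}w_j^*=2$.
\end{proof}

We find these projections by means of a spectral gap, as in \cite{MSz26}.

\begin{lemma}\label{lem:gap}
Let $H$ be a non-amenable group. Suppose that a unitary representation $\pi$ of $H$ is trivial on the range of a projection $p$, and is a multiple of the regular representation on its complement. Then $p\in\cs(\pi(H))$.
\end{lemma}
\begin{proof}
By Kesten's theorem \cite{Kes59}, the average $a\in\C[H]$ of some finite symmetric set has norm less than $1$ in the regular representation. Then $\pi(a)^n\to p$ in norm.
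\end{proof}

\begin{theorem}\label{thm:sharp}
Groupoids as in (1) and (2) of Theorem \ref{C} exist.
\end{theorem}
\begin{proof}
Let $H$ be a countable group. Put $I:=\Lambda\times\{1,\dots,m\}$ and $U_{(g,j)}:=gU_j$. Let $N:=\bigoplus_IH$, and let $\Gamma:=N\rtimes\Lambda$, where $\Lambda$ permutes $I$ by left translation. The group $\Gamma$ acts on $Y$ through $\Lambda$.

Suppose that $(O_i)_{i\in I}$ is a family of open sets with $gO_i=O_{gi}$, and let $N_y\le N$ be the sum of the copies of $H$ indexed by the $i$ with $y\in O_i$. Then $\mathcal N:=\{(n,y)\mid n\in N_y\}$ is an open normal subgroup bundle of $\Gamma\ltimes Y$. The quotient $G:=(\Gamma\ltimes Y)/\mathcal N$ is a second countable ample groupoid, covered by the compact bisections $\Theta_\gamma$ which are the images of the sets $\{\gamma\}\times Y$. It is minimal, and the Bernoulli measure is invariant. Since $\Lambda$ acts freely, the isotropy group at $y$ is
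\[N/N_y\cong\bigoplus_{i:\,y\notin O_i}H.\]

(1) Let $H$ be the prescribed non-amenable group and take $O_i:=U_i$. The copy of $H$ indexed by $(e,j)$ acts on each $G_y$ by left multiplication by the bisections $\Theta_\gamma$. It fixes the arrows with range in $U_j$ and acts freely on the others. By Lemma \ref{lem:gap}, $p_{U_j}\in\cs_\ess(G)$, and Lemma \ref{lem:paradox} applies.

(2) Take $H:=\Z_2$ and $O_i:=Y\setminus\partial U_i$. Define $\chi\colon\mathcal N\to\{\pm1\}$ by
\[\chi(n,y):=(-1)^{|\{i\,\mid\,n_i\ne0,\ y\notin U_i\}|}.\]
This is a locally constant homomorphism, and $\chi(\gamma n\gamma^{-1},\gamma y)=\chi(n,y)$ for $\gamma\in\Gamma$. Let $\cL$ be the quotient of $\Gamma\times Y\times\C$ by the relation $(\gamma n,y,z)\sim(\gamma,y,\chi(n,y)z)$, for $n\in N_y$. By the invariance of $\chi$, the operations
\[[\gamma',\gamma y,z'][\gamma,y,z]:=[\gamma'\gamma,y,z'z],\qquad[\gamma,y,z]^*:=[\gamma^{-1},\gamma y,\bar z]\]
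are well defined. The sections $w_\gamma\colon y\mapsto[\gamma,y,1]$ trivialise $\cL$ over the bisections $\Theta_\gamma$, with locally constant transition functions. So $\cL$ is a Fell line bundle over $G$.

Let $n_j\in N$ generate the copy of $\Z_2$ indexed by $(e,j)$. For $y\notin\partial U_j$, the element $[n_j,y,1]$ equals $1\in\cL_y$ if $y\in U_j$, and $-1$ otherwise. Hence $w_{n_j}=2p_{U_j}-1$ in $\cs_\ess(G,\cL)$, and Lemma \ref{lem:paradox} applies. Finally, $G$ is minimal and has trivial isotropy off the meagre set $\bigcup_i\partial U_i$, so $\cs_\ess(G,\cL)$ is simple by \cite[Theorem 7.26]{KM21}.
\end{proof}

\begin{remark}
Let $\mathcal C$ be a class of countable groups closed under countable direct sums. By (1) and \cite[Theorem 1]{MSc26}, all invariant measures on all untwisted groupoids with isotropy groups in $\mathcal C$ are extendable if and only if $\mathcal C$ consists of amenable groups. In (2), every $G_x^x$ is abelian and so has a fixed point in $\Sigma_x$. Thus the amenability assumption in Theorem \ref{thm:hyp} cannot be omitted.
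\end{remark}

\section{Self-similar groups}\label{sec:ssg}

For an automorphism $g$ of the tree $\{0,1\}^*$ and a word $v$, the \emph{section} $g|_v$ is the automorphism given by $g(vw)=g(v)g|_v(w)$. A group $\Gamma$ of automorphisms is \emph{self-similar} if it contains all sections of its elements. Let $K(\Gamma)$ be the groupoid of germs of the maps $vy\mapsto ug(y)$ between cylinders of $Y$, where $g\in\Gamma$ and $|u|=|v|$. It models the gauge-invariant algebra of $\Gamma$ \cite[Section 5.3]{Nek09}, and the Bernoulli measure is its only invariant probability measure.

If every element of $\Gamma$ has finitely many sections, then $\cs_\ess(K(\Gamma))$ has a unique tracial state \cite[Corollary 6.3]{MSc26}. Without this assumption, there may be none.

\begin{corollary}
There is a countable self-similar group $\Gamma$ of automorphisms of the binary tree such that $\cs_\ess(K(\Gamma))$ has no tracial state.
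\end{corollary}
\begin{proof}
Keep the notation of Section \ref{sec:twist}, and write each $U_j$ as a disjoint union of cylinders $vY$. For $g\in\Lambda$, let $g^{(j)}$ act on each of these cylinders by $vy\mapsto vg(y)$, and trivially off $U_j$. This defines an action of $\Lambda$ by tree automorphisms which is free on $U_j$. Let $\Gamma$ be generated by all sections of the elements $g$ and $g^{(j)}$. It is countable and self-similar.

Let $G:=K(\Gamma)$ and $y\in Y_0$. The elements $g^{(j)}$ act on $G_y$ by composition of germs. This action is free on the arrows with range in $U_j$. Every other arrow has its range outside $\overline{U_j}$ and is therefore fixed. By Lemma \ref{lem:gap}, $1-p_{U_j}\in\cs_\ess(G)$, and Lemma \ref{lem:paradox} completes the proof.
\end{proof}

\begin{remark}
We do not know whether $\Gamma$ can be taken to be finitely generated.
\end{remark}

\end{document}
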